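\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\F}{\mathcal F}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\DD}{\mathbb D}

\title{Singularities of holonomy maps:\\ every germ and every transversal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Calsamiglia, Deroin, Frankel and Guillot showed that a generic holomorphic foliation of $\PP^2$ has one holonomy germ, from a line to a suitable algebraic curve, with a Cantor set of singularities. We prove that for the same foliations, and for an open set of target curves in every large degree, \emph{every} holonomy germ issued from almost every curve has a singular set of positive Hausdorff dimension. For a nonempty open set of foliations of each degree $d\geq 2$, we prove the same for \emph{every} target curve, lines included. The main tool is a theorem of Lefschetz type for multivalued first integrals.
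\end{abstract}

\section{Introduction}

Let $\F$ be a singular holomorphic foliation of the complex projective plane. A path in a leaf that joins two algebraic curves defines a germ of holonomy from one curve to the other, and it is natural to ask how far this germ can be continued. Loray~\cite{Loray} conjectured that a holonomy germ between lines continues along all paths that avoid some countable set. Ilyashenko~\cite{Il} asked related questions for polynomial vector fields.

Calsamiglia, Deroin, Frankel and Guillot~\cite{CDFG} proved the conjecture for foliations given by closed forms and disproved it for certain Riccati equations. Their main theorem concerns foliations with hyperbolic singularities and no invariant algebraic curve, a class that contains an open dense set in each degree $d\geq 2$ \cite{J,LNS}. Such a foliation has a holonomy germ, from a line to some algebraic curve, whose singular set contains a Cantor set. Later work has dealt with Riccati foliations. Alvarez and Hussenot~\cite{AH} showed that, for the foliation attached to a parabolic non-elementary projective structure, all germs from a fibre to the associated section have uncountably many singularities. Hussenot~\cite{H1,H2} studied continuation along Brownian paths.

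In the main theorem of~\cite{CDFG}, both the germ and the target curve are built to fit a chosen piece of the dynamics. The conjecture might therefore still hold for the other germs. It might also hold for a better choice of curve, a possibility raised in the introduction of~\cite{CDFG}. We rule out the first possibility for all the foliations of that theorem, and both possibilities for an open set of foliations in each degree.

The first point rests on the following observation. All holonomy germs with values in a curve $C$ are restrictions of a single multivalued first integral on $\PP^2$. If the restriction of one branch to a generic curve has few singularities, we show that it already contains all the other branches. The proof moves the curve in a pencil, as in the classical argument of Lefschetz and Zariski. Here, however, the singularities may be dense, so the motion has to follow the leaves. For the monodromy of functions with countably many singularities in general, see Khovanskii~\cite{Kh}.

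For the second point we use the \emph{diagonals} of~\cite{CDFG}: transversals containing loops along which a first integral is transformed by contractions. We construct a diagonal inside a disc that is itself contracted by holonomy. It can then be shrunk and carried along the leaves into any algebraic curve.

\subsection{Statement of results}

Foliations have positive degree and a finite singular set. A singularity is \emph{hyperbolic} if the ratio of its eigenvalues is not real. Unless otherwise stated, a \emph{curve} is an irreducible algebraic curve that is not invariant, and analytic continuation takes place on normalizations.

As in~\cite{CDFG}, an \emph{admissible germ} $h:(C_0,p_0)\to(C_1,p_1)$ is the holonomy along a leafwise path from $p_0$ to $p_1$, where each $C_j$ is smooth and transverse to $\F$ at $p_j$. Its \emph{singular set} $S(h)$ consists of the endpoints of the paths $\tau:[0,1]\to C_0$, starting at $p_0$, such that $h$ continues along $\tau|_{[0,1)}$ but not along $\tau$.

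For $0<\alpha\leq 1$, a subset of a Riemann surface is \emph{$\alpha$-thin} if its $\alpha$-dimensional Hausdorff measure is zero. It is \emph{$0$-thin} if it is at most countable.

A curve is \emph{ordinary} if it is smooth, avoids the singularities of $\F$, and has only simple tangencies with $\F$. These conditions define a dense Zariski open set in every degree. A pencil is \emph{ordinary} if it is spanned by an ordinary curve and a second, possibly reducible, curve that meets it transversally. A property holds for \emph{$\alpha$-almost every curve} if, in each ordinary pencil, the members for which it fails form an $\alpha$-thin set. This applies in particular to pencils of lines.

\begin{theorem}\label{thm:dichotomy}
Let $\F$ be a foliation of $\PP^2$, let $C$ be a curve and let $\alpha\in[0,1]$. One of the following holds.
\begin{enumerate}
\item Every admissible germ from any curve to $C$ has an $\alpha$-thin singular set. Moreover, for $\alpha$-almost every curve $\Gamma$, all admissible germs from $\Gamma$ to $C$ are analytic continuations of one another.
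\item For $\alpha$-almost every curve $\Gamma$, no admissible germ from $\Gamma$ to $C$ has an $\alpha$-thin singular set.
\end{enumerate}
\end{theorem}

Exceptional curves must be allowed, since the identity of $C$ is admissible. If $\F$ is given by a closed rational form and $C$ is rational, the first case occurs with $\alpha=0$, by \cite[Theorem~1.1]{CDFG}. Its last assertion was found by Mar\'{\i}n~\cite{Marin}, for the germs other than the identity, in a particular family of such foliations. For generic foliations we obtain the second case.

\begin{theorem}\label{thm:generic}
Let $\F$ have hyperbolic singularities and no invariant algebraic curve. There exist $\alpha>0$ and $n_0$ such that, for every $n\geq n_0$, the following holds for all $C$ in a nonempty open set of smooth curves of degree $n$.
\begin{enumerate}
\item From every curve there is an admissible germ to $C$ whose singular set contains a Cantor set of Hausdorff dimension greater than $\alpha$.
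\item For $\alpha$-almost every curve $\Gamma$, every admissible germ from $\Gamma$ to $C$ has a singular set of positive $\alpha$-dimensional measure.
\item For all but countably many members $\Gamma$ of any ordinary pencil, every admissible germ from $\Gamma$ to $C$ has uncountably many singularities.
\end{enumerate}
\end{theorem}

In the same way, Theorem~\ref{thm:dichotomy} with $\alpha=1$ applies to the foliations and target curves of \cite[Theorem~1.5]{CDFG}, for which one germ has a singular set with interior points. There, every germ from $1$-almost every curve has a singular set of positive length.

Our last result puts no condition on the target.

\begin{theorem}\label{thm:allcurves}
For every $d\geq2$ there is a nonempty open set $\mathcal W_d$ of foliations of degree $d$ with the following property. For each $\F\in\mathcal W_d$ there is $\alpha>0$ such that the three conclusions of Theorem~\ref{thm:generic} hold for \emph{every} curve $C$.
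\end{theorem}

For these foliations, Loray's conjecture fails for every pair of curves, and in particular from any line to itself. For any target line and almost every source line, it fails for every germ.

We have not been able to prove that $\mathcal W_d$ can be taken dense, which is the statement one would most like to have. In particular, it remains open whether every foliation as in Theorem~\ref{thm:generic} has a germ \emph{between two lines} with uncountably many singularities.

\subsection{Organization of the paper}

Theorem~\ref{thm:dichotomy} is proved in Section~\ref{s:lefschetz}. In Section~\ref{s:generic} we discuss diagonals and prove Theorem~\ref{thm:generic}. Section~\ref{s:open} contains an explicit quadratic vector field and the proof of Theorem~\ref{thm:allcurves}. The last two sections use only the statement of Theorem~\ref{thm:dichotomy}. Results of~\cite{CDFG} are numbered as in its arXiv version.

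\section{Germs issued from a generic curve}\label{s:lefschetz}

Fix $\F$, $C$ and $\alpha$, and write \emph{thin} for $\alpha$-thin. Thin sets have zero length. They are stable under countable unions, and under images and preimages by nonconstant holomorphic maps.

\subsection{First integrals}

Let $M=\PP^2\setminus\mathrm{Sing}(\F)$. A \emph{first integral} at a point of $M$ is a nonconstant germ of holomorphic map to the normalization of $C$ that is constant on plaques. In a flow box with transverse coordinate $y$ it has the form $f\circ y$. Continuing it along a path $\tau$ in the box amounts to continuing $f$ along $y\circ\tau$. In particular, a first integral continues along every leafwise path.

At each smooth point where $C$ is transverse to $\F$, the projection onto $C$ along plaques is a first integral. Since $C$ is irreducible, these germs are continuations of one another. Let $\Omega$ be the space of all their analytic continuations in $M$. It is a connected manifold, locally homeomorphic to $M$, and it is second countable by the Poincar\'e--Volterra theorem. Every admissible germ with values in $C$ is the restriction of an element of $\Omega$.

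For an ordinary curve $\Gamma$, let $\Omega_\Gamma$ be the part of $\Omega$ lying over $\Gamma$. For a connected component $X$ of $\Omega_\Gamma$, let $\Sigma(X)$ be the set of endpoints of the paths $\tau:[0,1]\to\Gamma$ such that some lift of $\tau|_{[0,1)}$ to $X$ does not extend to $[0,1]$.

If an admissible germ $h$ is the restriction of an element of $X$, then
\begin{equation}\label{eq:same}
S(h)\ \text{and}\ \Sigma(X)\ \text{agree outside the tangencies of $\Gamma$ with $\F$.}
\end{equation}
Indeed, a path leading to a point of transversality can be modified so as to avoid the tangencies, and along such a path the two continuation problems are the same.

We call $X$ \emph{tame} if $\Sigma(X)$ is thin. We call it \emph{regular} if, in addition, $\Sigma(X)$ contains no tangency.

\begin{lemma}\label{lem:path}
Let $X$ be tame, let $U\subset\Gamma$ be a connected open set, and let $q\in U\setminus\Sigma(X)$. Every germ of $X$ over a point $p\in U$ continues along some path in $U$ from $p$ to $q$.
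\end{lemma}

\begin{proof}
Since $\Sigma(X)$ has zero length, almost every ray issued from a given point of a coordinate disc meets $\Sigma(X)$ at most at that point. Hence $p$ can be joined to $q$ by a broken line in $U$ that avoids $\Sigma(X)$ at all positive times. The first time at which the continuation failed would give a point of $\Sigma(X)$.
\end{proof}

The next fact is classical (compare~\cite{CLS}).

\begin{lemma}\label{lem:meet}
Every leaf meets every ordinary curve $\Gamma$.
\end{lemma}

\begin{proof}
As $\Gamma\subset M$ is not invariant, a leaf whose closure meets $\Gamma$ meets $\Gamma$ itself. Write $\Gamma=\{f=0\}$ with $\deg f=n$. Let $Z$ be a homogeneous vector field on $\CC^3$ defining $\F$, and let $E$ be the radial field. The polynomial field $Z-\frac1n Z(f)E$ is tangent to $\{f=1\}$, where it lifts $\F$. A leaf whose closure misses $\Gamma$ would lift to a bounded nonconstant orbit. A bounded orbit is defined for all complex times, which contradicts Liouville's theorem.
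\end{proof}

\subsection{Moving the curve in a pencil}

Let $(\Gamma_s)_{s\in\PP^1}$ be an ordinary pencil. Let $P$ be the set of $s$ for which $\Gamma_s$ is ordinary and transverse to $\F$ at all base points. Its complement is finite, so $P$ is connected. Blow up the base points. Over $P$, the exceptional curves are contained in leaves of the lifted foliation and are transverse to the curves $\Gamma_s$. Continuing a first integral along one of them does not change it.

Fix $s_0\in P$, and consider the $i$-th tangency of $\Gamma_{s_0}$. Let $y_i$ be the transverse coordinate of a flow box around it. By the Morse lemma with parameters, there are local coordinates $(x,s)$ in which
\[
y_i=a_i(s)+x^2,\qquad a_i(s_0)=0.
\]
Since $y_i$ is a submersion, $a_i'(s_0)\neq0$. After rescaling, we can choose a disc $V\subset P$ around $s_0$ on which every $a_i$ is injective with $|a_i|<1/4$, and such that the sets
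\[
B_i=\{(x,s):\ s\in V,\ |a_i(s)+x^2|<1\}
\]
are disjoint and lie in these charts. For $s\in V$, the map $y_i:B_i\cap\Gamma_s\to\DD$ is a double cover, ramified at a tangency $c_i(s)$ with critical value $a_i(s)$.

Let $A$ be the complement, in $\bigsqcup_{s\in V}\Gamma_s$, of the sets $\{|y_i|\leq1/2\}\subset B_i$. The closure of $A$ is proper over $V$, its boundary is tangent to the foliation, and the foliation is transverse to the fibres on it. Hence $A$ is a product over $V$ whose horizontal discs lie in leaves. A horizontal disc that meets $B_i$ stays in $B_i$, and $y_i$ is constant on it.

We say that two germs of $\Omega$, lying over $\Gamma_s$ and $\Gamma_{s'}$ with $s,s'\in V$, are \emph{adjacent} in either of the following cases:
\begin{itemize}
\item one is the continuation of the other along a horizontal disc of $A$;
\item they lie over points of the same $B_i$ with the same value of $y_i$, and they are the same function of $y_i$.
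\end{itemize}

\begin{lemma}\label{lem:slide}
Let $s\in V$, and let $X$ be a regular component of $\Omega_{\Gamma_s}$.
\begin{enumerate}
\item A germ over $\Gamma_s$ that is adjacent to a germ of $X$ belongs to $X$.
\item For $s'\in V$, the set $X'$ of germs over $\Gamma_{s'}$ adjacent to germs of $X$ is a union of tame components. For $s'$ outside a thin set, these components are all regular.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $f\circ y_i\in X$ lies over the point of $B_i\cap\Gamma_s$ with coordinate $x_0$. By Lemma~\ref{lem:path}, it continues along a path $x(t)$ in $B_i\cap\Gamma_s$ that ends at the tangency $x=0$. The germ $f\circ y_i$ over $-x_0$ then continues along $-x(t)$ and arrives at the same germ over the tangency. So it belongs to $X$. This proves the first assertion.

Let $Y_i$ be the set of germs $f$ on $\DD$ such that $f\circ y_i\in X$. By the first assertion, the choice of a preimage in $B_i\cap\Gamma_s$ is irrelevant. Consequently $Y_i$ is open and closed in the space of germs on $\DD$. Over $B_i$ we have $X'=\{f\circ y_i:f\in Y_i\}$, and over $A$ the set $X'$ is the horizontal translate of $X$. Thus $X'$ is open and closed in $\Omega_{\Gamma_{s'}}$.

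Take a path in $\Gamma_{s'}$, ending at $q'$, that has a lift to $X'$ which does not extend to the endpoint. Its final part lies in $A$ or in some $B_i$. In the first case, push it horizontally to $\Gamma_s$. In the second, project it by $y_i$ and lift the result to $B_i\cap\Gamma_s$; paths can always be lifted under $x\mapsto a_i(s)+x^2$. Either way we reach a point of $\Sigma(X)$. So $q'$ lies on a horizontal disc through $\Sigma(X)$, or else
\[
y_i(q')\in y_i(\Sigma(X)\cap B_i).
\]
Hence the components of $X'$ are tame. They are regular unless $a_i(s')$ belongs to the thin set $y_i(\Sigma(X)\cap B_i)$ for some $i$, and this excludes a thin set of parameters $s'$.
\end{proof}

We can now prove the Lefschetz type statement.

\begin{proposition}\label{prop:lefschetz}
Let $\Gamma$ be an ordinary curve. If $\Omega_\Gamma$ has a regular component $X$, then $\Omega_\Gamma=X$.
\end{proposition}

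\begin{proof}
Choose a point $o\in\Gamma\setminus\Sigma(X)$ that is not a tangency. By Lemma~\ref{lem:path}, $X$ contains a germ $u$ over $o$. Take $\deg\Gamma$ generic lines, one of which passes through $o$. Their union and $\Gamma$ span an ordinary pencil with $o$ as a base point, and $\Gamma=\Gamma_{s_0}$ for some $s_0\in P$. For $s\in P$, let $X_s$ be the component of $\Omega_{\Gamma_s}$ that contains $u$. Let $R$ be the set of $s$ for which $X_s$ is regular.

\medskip
\emph{Step 1: moving within one disc $V$.} Suppose that $s\in R\cap V$ and $s'\in V$. The germ $u$ over $\Gamma_s$ is adjacent to the germ $u$ over $\Gamma_{s'}$. By Lemma~\ref{lem:slide}, every germ of $X_{s'}$ is therefore adjacent to a germ of $X_s$, and $V\setminus R$ is thin. Since $s_0\in R$ and $P$ is connected, $R$ is dense in $P$.

If both $s$ and $s'$ are in $R\cap V$, we may exchange their roles. Together with the first part of Lemma~\ref{lem:slide}, this gives:
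\begin{equation}\label{eq:adj}
\text{a germ over $\Gamma_{s'}$ adjacent to a germ of $X_s$ belongs to $X_{s'}$.}
\end{equation}

\medskip
\emph{Step 2: $X$ is invariant under holonomy.} Let $\gamma$ be a leafwise path with both ends on $\Gamma$, and let $u_0\in X$ lie over its initial point. We claim that the continuation of $u_0$ along $\gamma$ lies in $X$.

Lifting $\gamma$ to a nearby leaf, with its ends still on $\Gamma$, does not change the components that contain the initial and final germs. So we may assume that neither end is a base point. The leaf is then contained in no member of the pencil, and $s$ is a nonconstant meromorphic function on it. Deform $\gamma$ within the leaf so that it avoids the base points and the finitely many $\Gamma_s$ with $s\notin P$.

Cut $\gamma$ into arcs, each contained in one of the sets $A$ or $B_i$ attached to some disc $V$. Since $R$ is dense, we may move the subdivision points slightly so that their parameters belong to $R$. Continuation along each arc takes a germ to an adjacent germ. The claim follows from~\eqref{eq:adj}.

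\medskip
\emph{Step 3: conclusion.} Let $\Omega'\subset\Omega$ be the set of leafwise continuations of germs of $X$. By Step~2, $\Omega'\cap\Omega_\Gamma=X$. The set $\Omega'$ is open, because $\Gamma$ meets all the plaques that pass close to one of its points.

Let $u'$ be in the closure of $\Omega'$. By Lemma~\ref{lem:meet}, it continues leafwise to a germ $u''$ over $\Gamma$, which is also in the closure of $\Omega'$. Germs of $\Omega'$ close to $u''$ can be slid along plaques to germs over $\Gamma$ close to $u''$, and these lie in $X$. Thus $u''\in X$ and $u'\in\Omega'$. As $\Omega$ is connected, $\Omega'=\Omega$, and so $X=\Omega_\Gamma$.
\end{proof}

It remains to see that regularity costs little.

\begin{lemma}\label{lem:regular}
In an ordinary pencil, the set of $s\in P$ for which $\Omega_{\Gamma_s}$ has a component that is tame but not regular is thin.
\end{lemma}

\begin{proof}
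Cover the part of $\Omega$ over $\bigcup_{s\in P}\Gamma_s$, with the base points removed, by countably many open sets $O$ whose intersection with each $\Omega_{\Gamma_s}$ is connected or empty. Small product boxes will do. Cover $P$ by countably many discs $V$. It suffices to treat one $O$, one $V$ and one tangency index $i$.

Let $G$ be the set of $s\in V$ for which $O$ meets $\Omega_{\Gamma_s}$ and the component $X_s$ containing this intersection is tame. Choose a countable dense subset $G_0$ of $G$.

Suppose that $s\in G$ and $c_i(s)\in\Sigma(X_s)$. Then there is a compact path in $X_s$ from $O$ to a germ $f\circ y_i$ over a point $p\in B_i\setminus\{c_i(s)\}$, with the following property: $f$ continues along some path $\tau$ in $\DD$ from $y_i(p)$ to $a_i(s)$, except at the endpoint.

For $s'\in G_0$ close enough to $s$, the compact path can be pushed to a path in $\Omega_{\Gamma_{s'}}$. The new path starts in $O$, and ends at the germ $f\circ y_i$ over a point $p'\in B_i$ with $y_i(p')=y_i(p)$. Lifting $\tau$ to $B_i\cap\Gamma_{s'}$ from $p'$, we find that
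\[
a_i(s)\in\bigcup_{s'\in G_0}y_i(\Sigma(X_{s'})\cap B_i).
\]
This union is thin and does not depend on $s$, and $a_i$ is injective.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:dichotomy}}

Suppose that the second alternative fails. By~\eqref{eq:same}, in some ordinary pencil the set of members that carry a tame component is not thin. By Lemma~\ref{lem:regular}, some member $\Gamma$ carries a regular component. By Proposition~\ref{prop:lefschetz}, $\Omega_\Gamma$ is connected, and $\Sigma=\Sigma(\Omega_\Gamma)$ is thin.

Let $h$ be an admissible germ from any curve $C_0$ to $C$, and let $q\in S(h)$. Discarding finitely many points, we assume that $C_0$ is smooth and transverse to $\F$ at $q$. Discarding countably many more, we assume that the leaf through $q$ contains no tangency of $\Gamma$. A path leading $h$ to the singularity $q$ can be chosen so that $C_0$ is smooth and transverse to $\F$ along it. It then has a lift to $\Omega$ that does not extend to the endpoint.

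By Lemma~\ref{lem:meet}, a holonomy map sends a neighbourhood of $q$ biholomorphically into $\Gamma$. It transports the final part of the path together with its lift, so it sends $q$ into $\Sigma$. All holonomy germs from $\Gamma$ to $C_0$ are germs of countably many holonomy maps. Hence $S(h)$ is thin.

Finally, consider any ordinary pencil. By what we have just proved, a component of $\Omega_{\Gamma_s}$ that contains an admissible germ is tame. For $s$ outside a thin set it is regular, by Lemma~\ref{lem:regular}, and so it equals $\Omega_{\Gamma_s}$. Any two admissible germs from $\Gamma_s$ to $C$ are then joined by a path in $\Omega_{\Gamma_s}$, which we may take to avoid the tangencies. \qed

\section{Generic foliations}\label{s:generic}

\subsection{Diagonals}

We first check that a transcendental leaf meets all curves, including those that pass through singularities.

\begin{lemma}\label{lem:leaf}
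Suppose that the singularities of $\F$ are hyperbolic. Let $\ell$ be a leaf that is not contained in an algebraic curve, and let $C$ be a curve. Then $\ell\cap C$ is infinite. In particular, $\ell$ meets $C$ transversally at some smooth point.
\end{lemma}

\begin{proof}
Let $K$ be the set of points of $\overline\ell$ near which $\overline\ell$ is not an analytic curve. It is compact, and it is nonempty by Chow's theorem. Let $p\in K$.

If $p$ is regular, infinitely many plaques of $\ell$ accumulate on the plaque through $p$, which is therefore contained in $K$. If moreover $p\in C$, then $C$ meets infinitely many of these plaques.

If $p$ is singular, Poincar\'e's theorem linearizes $\F$ in a bidisc around $p$. The local leaves are the two punctured axes and the level sets of $\log y-\lambda\log x$ modulo $2\pi i(\mathbb Z+\lambda\mathbb Z)$, where $\lambda\notin\mathbb R$. Since $p\in K$, the leaf $\ell$ contains one of these level sets. It accumulates on both axes, so the axes lie in $K$. If moreover $p\in C$, take a branch of $C$ at $p$ with local parameter $t$. On it,
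\[
\log y-\lambda\log x=(b-\lambda a)\log t+k(t),
\]
where $a,b$ are positive integers and $k$ is holomorphic. Since $b-\lambda a\neq0$, the values of this function for small $t$ cover a half-plane. So the branch meets each level set infinitely often.

Thus $K$ contains a holomorphic disc through each of its points. A strictly plurisubharmonic function on the affine surface $\PP^2\setminus C$ cannot attain a maximum on such a set. Hence $K$ meets $C$, and the lemma follows.
\end{proof}

Let $\Delta$ be a holomorphic disc transverse to $\F$. A \emph{contracting pair} consists of two injective holonomy maps $g_1,g_2:\Delta\to\Delta$ with relatively compact images and distinct fixed points.

A \emph{diagonal} for the pair consists of two loops $\sigma_1,\sigma_2$ in $M$ with a common base point $z$, and of a first integral $v$ at $z$ with values in $\Delta$, such that:
\begin{itemize}
\item $v$ is a leafwise continuation of the projection onto $\Delta$ along plaques;
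\item $v$ continues along $\sigma_j$ through submersions with values in $\Delta$, and comes back as $g_j\circ v$.
\end{itemize}
These properties persist if the loops and their base point are slightly moved. The loops are not constant, since $g_j\neq\mathrm{id}$. The next lemma is the mechanism of \cite[Section~4]{CDFG}, in the form that we need.

\begin{lemma}\label{lem:diagonal}
Suppose that the singularities of $\F$ are hyperbolic and that no algebraic leaf meets $\Delta$. For each contracting pair on $\Delta$ there is $\alpha\in(0,1]$ with the following property.

Let the loops of a diagonal lie in a Riemann surface $T$ transverse to $\F$, and let $k$ be an injective holonomy map from $T$ to a curve $C$. Then from every curve $C_0$ there is an admissible germ to $C$ whose singular set contains a Cantor set of dimension greater than $\alpha$. Consequently, the three conclusions of Theorem~\ref{thm:generic} hold for $C$.
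\end{lemma}

\begin{proof}
Identify $\Delta$ with a round disc. Replacing $g_j$ and $\sigma_j$ by high powers, we may assume that $g_1(\Delta)$ and $g_2(\Delta)$ have disjoint closures. For a word $w=j_1\cdots j_n$, put $g_w=g_{j_1}\circ\cdots\circ g_{j_n}$. By the Schwarz lemma, the diameter of $g_w(\Delta)$ tends to zero with the length of $w$. Infinite words therefore code the points of a Cantor set $\Lambda$.

There is $c\in(0,1)$ such that $|g_j(p)-g_j(q)|\geq c|p-q|$ for $p,q\in\Lambda$. Two points whose codes agree in exactly the first $n$ places are then at distance at least $\mathrm{const}\cdot c^n$. So $\Lambda$, and each $g_w(\Lambda)$, has dimension at least $\log2/\log(1/c)$. Fix $\alpha\in(0,1]$ smaller than this number.

The restriction of $g_w\circ v$ to $T$ is invertible at $z$, and its inverse $h_w$ is a holonomy germ. Continue $g_w\circ v$ along an infinite concatenation $\sigma_{i_1}\sigma_{i_2}\cdots$. Along the $n$-th loop its values lie in $g_{wi_1\cdots i_{n-1}}(\Delta)$. They therefore form a path $\tau$ in $g_w(\Delta)$ that converges to the point with code $wi_1i_2\cdots$.

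The germ $k\circ h_w$ continues along $\tau$. Its values run through the loops $k\circ\sigma_{i_n}$, so they have no limit. Hence every point of $g_w(\Lambda)$ is a singularity of $k\circ h_w$, reached by a path in $g_w(\Delta)$.

By Lemma~\ref{lem:leaf}, some holonomy map $k_0$ sends an open subset of $C_0$ biholomorphically onto a neighbourhood $U$ of a point of $\Lambda$. Choose $w$ with $\overline{g_w(\Delta)}\subset U$. The admissible germ $k\circ h_w\circ k_0$ is singular at every point of $k_0^{-1}(g_w(\Lambda))$.

This singular set is neither $\alpha$-thin nor countable. The remaining conclusions follow from Theorem~\ref{thm:dichotomy}, applied with the exponents $\alpha$ and $0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:generic}}

We use \cite[Lemma~4.1]{CDFG}: if $\F$ has hyperbolic singularities and no invariant algebraic curve, there are a transverse disc $\Delta$ and two injective holonomy maps $g_1,g_2:\overline\Delta\to\Delta$ with disjoint images. They form a contracting pair.

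Fix $z\in\Delta$, and let $v$ be the projection onto $\Delta$ along plaques near $z$. Let $\sigma_j$ go from $z$ to $g_j(z)$ inside $\Delta$, and then return to $z$ along the leafwise path that defines $g_j$. Along the first part, $v$ continues as the projection onto $\Delta$. Along the second it becomes $g_j\circ v$. So we have a diagonal.

As in~\cite{CDFG}, we now move the loops into an algebraic curve. Approximate them, in an affine chart, by two closed polygons whose first and last sides all lie on one complex line through the base point. After a small perturbation, we may assume that the complex lines carrying the sides are in general position and that the base point lies on only one of them. Let $n_0$ be the number of these lines. For $n\geq n_0$, add generic lines to obtain a nodal curve $C^*$ of degree $n$.

Let $C$ be any smooth curve of degree $n$ close enough to $C^*$. Away from small balls around the nodes, $C$ is a small deformation of $C^*$. In each ball it is a connected annulus, of the form $\{xy=\mathrm{const}\}$ in suitable coordinates. Hence $C$ contains two loops, with a common base point, that are close to the polygons. We may choose them to avoid the finitely many tangencies of $C$.

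These loops form a diagonal. Apply Lemma~\ref{lem:diagonal}, with $T$ a neighbourhood of the loops in $C$ and $k$ the identity. \qed

\section{Foliations with no good transversal}\label{s:open}

\subsection{Explicit expressions}

Consider the quadratic vector fields
\[
Z_{\varepsilon,\delta}=x\bigl(iy+\varepsilon(x-1)\bigr)\frac{\partial}{\partial x}+\bigl(y(1-y)+\delta x\bigr)\frac{\partial}{\partial y}.
\]

\begin{proposition}\label{prop:model}
There are $\varepsilon$, $\delta$, $R$ and a ball in $\CC^2$ with the following property. Put $D=\{|x|<R,\ y=1/2\}$. For every holomorphic vector field that is uniformly close enough to $Z_{\varepsilon,\delta}$ on the ball:
\begin{enumerate}
\item $D$ is transverse to the foliation, and there is an injective holonomy map $G:D\to D$ with relatively compact image;
\item there is a contracting pair that has a diagonal whose loops lie in $D$.
\end{enumerate}
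\end{proposition}

\begin{proof}
We first take $\delta=0$ and choose $R$ and $\varepsilon$. The parameter $\delta$ will only serve to separate two fixed points.

\medskip
\emph{Step 1: linearizing coordinates.} For $\delta=0$, the function $1/x$ satisfies a linear equation along the leaves:
\[
y(1-y)\frac{d}{dy}\Bigl(\frac1x\Bigr)=(\varepsilon-iy)\frac1x-\varepsilon .
\]
The homogeneous equation has the solution $y^\varepsilon(1-y)^{i-\varepsilon}$. For small $\varepsilon$, a particular solution on $|y|<1$ is
\[
\varphi_\varepsilon(y)=\sum_{n\geq0}c_ny^n,\qquad c_0=1,\quad (n-\varepsilon)c_n=(n-1-i)c_{n-1}.
\]
It converges locally uniformly to $(1-y)^i$ as $\varepsilon\to0$. Define a coordinate $\xi$ by
\begin{equation}\label{eq:xi}
\frac1x=\varphi_\varepsilon(y)-\xi\,(1-y)^{i-\varepsilon}.
\end{equation}
Then $\xi y^{-\varepsilon}$ is locally constant on the leaves. With $N=1/\varepsilon$, the foliation is given by $dy/d\xi=Ny/\xi$.

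For $j=1,2$ and $t\in[0,1]$, put
\[
\zeta_j(t)=\pi i(1+2t)+(-1)^j\sin\pi t,\qquad \xi_j(t)=e^{\zeta_j(t)}.
\]
The loops $\xi_1$ and $\xi_2$ are based at $-1$. They pass on opposite sides of the point $1$. Let $Q$ be the union of their images, and let $K=Q\times\{|y|\leq3/4\}$.

As $\varepsilon\to0$, the right side of~\eqref{eq:xi} tends to $(1-y)^i(1-\xi)$, which does not vanish on $K$. So there is $R$ such that, for all small $\varepsilon$, the pair $(\xi,y)$ is a system of coordinates on an open subset of $\CC^2$ containing $K$, and $|x|\leq R/2$ on $K$.

\medskip
\emph{Step 2: the map $G$.} For $\varepsilon=\delta=0$, the leaves outside $\{y(1-y)=0\}$ are given by $x=\mathrm{const}\cdot(1-y)^{-i}$. The holonomy over the circle $y=1-\frac12e^{-i\theta}$, $0\leq\theta\leq2\pi$, is therefore $x\mapsto e^{-2\pi}x$. For small $\varepsilon$, the holonomy over the same circle is an injective map $G$ from $\overline D$ into $\{|x|<R/2\}$.

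Fix such an $\varepsilon$ of the form $i/m$ with $m>0$, so that $N=-im$. The first assertion now holds for all vector fields close to $Z_{\varepsilon,0}$ on a large ball.

\medskip
\emph{Step 3: the loops.} Let $H_{j,t}$ be the holonomy from the disc $\{\xi=\xi_j(t),\ |y|\leq2/3\}$ to the fibre $\{\xi=-1\}$, obtained by lifting $\xi_j|_{[0,t]}$ backwards. For $Z_{\varepsilon,0}$,
\[
H_{j,t}(y)=e^{-N(\zeta_j(t)-\pi i)}\,y,\qquad |H_{j,t}(y)|=e^{-2\pi mt}|y|.
\]
In particular, $|y|$ does not increase along the lifts. For nearby vector fields the lifts therefore stay in $K$, and the maps $H_{j,t}$ are defined, injective and uniformly close to these linear maps.

Put $\Delta=\{\xi=-1,\ |y|<2/3\}$ and $g_j=H_{j,1}$. Each $g_j$ is close to $y\mapsto\mu y$, where $\mu=e^{-2\pi m}$, so it maps $\Delta$ to a relatively compact subset.

Let $\sigma_j(t)$ be the point with $\xi=\xi_j(t)$ and $y=1/2$. It lies in $D$. Consider the first integral at $\sigma_j(t)$ that equals $H_{j,t}$ on the fibre $\{\xi=\xi_j(t)\}$. It is a submersion with values in $\Delta$, and it depends continuously on $t$. At $t=0$ it is the projection $v$ onto $\Delta$, and at $t=1$ it is $g_j\circ v$. Thus $\sigma_1,\sigma_2$ form a diagonal as soon as the fixed points of $g_1$ and $g_2$ are distinct.

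\medskip
\emph{Step 4: separating the fixed points.} In the coordinates $(\xi,y)$, the leaves of $Z_{\varepsilon,\delta}$ satisfy
\[
\frac{dy}{d\xi}=\frac{y(1-y)+\delta x}{\varepsilon(1-y)\xi+\delta x\,\partial\xi/\partial y},
\]
and $x=1/(1-\xi)$ when $y=0$. Let $\eta$ be the derivative of a solution with respect to $\delta$, taken at $\delta=0$ along the solution $y=0$. In the variable $\zeta=\log\xi$,
\[
\frac{d\eta}{d\zeta}=N\eta+\frac{N}{1-e^\zeta}.
\]
Integrating backwards along $\zeta_j$, starting from $\eta=0$, we get
\[
b_j:=\frac{\partial g_j(0)}{\partial\delta}\Big|_{\delta=0}=-N\int_{\zeta_j}\frac{e^{N(\pi i-\zeta)}}{1-e^\zeta}\,d\zeta .
\]
The paths $\zeta_1$ and $\zeta_2$ both join $\pi i$ to $3\pi i$. They enclose exactly one pole of the integrand, the simple pole $2\pi i$. Hence $b_1\neq b_2$.

The fixed point of $g_j$ is $\delta b_j/(1-\mu)+O(\delta^2)$. So the two fixed points are distinct for small $\delta\neq0$, and they remain distinct for all vector fields close to $Z_{\varepsilon,\delta}$.
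\end{proof}

\subsection{Proof of Theorem~\ref{thm:allcurves}}

The foliations of degree $d$ correspond to a dense open subset of the space of vector fields
\[
F_1\frac{\partial}{\partial x}+F_2\frac{\partial}{\partial y}+F_0\Bigl(x\frac{\partial}{\partial x}+y\frac{\partial}{\partial y}\Bigr),
\]
taken up to scalars, where $\deg F_1,\deg F_2\leq d$ and $F_0$ is homogeneous of degree $d$. For every $d\geq2$, this space contains $Z_{\varepsilon,\delta}$. So Proposition~\ref{prop:model} applies to a nonempty open set of foliations of degree $d$. By \cite{J,LNS}, this set has a nonempty open subset $\mathcal W_d$ consisting of foliations with hyperbolic singularities and no invariant algebraic curve.

Let $\F\in\mathcal W_d$, and let $C$ be any curve. By the Schwarz lemma, the iterates of $G$ converge uniformly on $D$ to a fixed point $p$. By Lemma~\ref{lem:leaf}, there is an injective holonomy map $k_1$ from a neighbourhood of $p$ in $D$ to $C$. For $n$ large, $k=k_1\circ G^n$ is an injective holonomy map from the whole of $D$ to $C$.

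Since $D$ contains the loops of a diagonal, Lemma~\ref{lem:diagonal} applies with $T=D$. The exponent $\alpha$ depends only on the contracting pair, and not on $C$. \qed

\medskip
The argument uses only that the singularities are hyperbolic and that no algebraic leaf meets $\CC^2$. It therefore applies also to the polynomial vector fields near $Z_{\varepsilon,\delta}$ that have these two properties and leave the line at infinity invariant.

\end{document}
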